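\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}

\title{On ampleness and stabilizers in the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the theory $T_{fg}$ of non-abelian free groups is $n$-ample
for every $n$, a theorem of Ould Houcine--Tent and of Sklinos. Stability is the only
thing we assume about the definable sets of a free group. No description of imaginaries
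is needed, and neither are JSJ decompositions or pseudo-Anosov homeomorphisms. Their place is
taken by one lemma on stabilizers of types and two explicit automorphisms.
\end{abstract}

\section{Introduction}

Ampleness measures how far forking in a stable theory is from linear dependence. Two
subspaces of a vector space are always independent over their intersection, and a stable
theory is \emph{$1$-based} if the same is true of algebraically closed sets of
imaginaries. This is a severe restriction on a group, which must then be
abelian-by-finite \cite{HP}. The strongly minimal sets constructed by Hrushovski in
\cite{Hr} are not $1$-based, but they obey a weaker restriction, \emph{$CM$-triviality},
which excludes a configuration resembling a point on a line in a plane. Pillay \cite{PiAmp}
went on to consider flags of any length. We use his notion in the form given to it by
Evans. Throughout, $\acl$ is algebraic closure in $T^{eq}$.

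\begin{defi}[\cite{Ev}]\label{ample}
A stable theory $T$ is \emph{$n$-ample}, where $n\geq 1$, if there are a parameter set $P$
and tuples $a_0,\dots,a_n$ such that:
\begin{enumerate}
\item $a_0$ forks with $a_n$ over $P$;
\item $a_{i+1}$ is independent from $a_0,\dots,a_{i-1}$ over $Pa_i$, for $1\leq i<n$;
\item $\acl(Pa_0)\cap\acl(Pa_1)=\acl(P)$;
\item $\acl(Pa_0\dots a_{i-1}a_i)\cap\acl(Pa_0\dots a_{i-1}a_{i+1})=\acl(Pa_0\dots a_{i-1})$,
for $1\leq i<n$.
\end{enumerate}
\end{defi}

Sela \cite{SelStab} proved that $T_{fg}$ is stable, so one can ask where it sits in this
hierarchy. Pillay \cite{PiFork} obtained $2$-ampleness from a result announced by
Bestvina and Feighn. Ould Houcine and Tent \cite{OT} then proved $n$-ampleness for all $n$,
and Sklinos \cite{SkNote,Sk} found a simpler witnessing sequence and a second proof.

The difficulty lies in conditions (3) and (4), which concern arbitrary imaginaries. Both
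proofs invoke Sela's classification \cite{SelIm} to reduce to elements, conjugacy classes,
cosets and double cosets. They then compute algebraic closures in each of these sorts, by
JSJ decompositions in \cite{OT}, and by pseudo-Anosov homeomorphisms and normal forms in
\cite{Sk}.

Here we never ask what an imaginary looks like, and we compute no algebraic closure. We
take generic elements of the intersection $K$ of all non-trivial $\emptyset$-definable
subgroups. If an imaginary is algebraic both over a generic $x$ and over $gx$, where $g\neq 1$ is a
word in further generics, then the strong type of $x$ over it has a stabilizer which must contain
$K$. This forces the imaginary to be algebraic over the base (Lemma \ref{key}). Condition
(3) is an instance of that lemma, and condition (4) follows by applying it twice. Apart
from Sela's stability theorem, which the definition of ampleness presupposes, the proof
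uses only textbook facts on stable groups and on free groups.

Section \ref{prelim} recalls these facts and introduces $K$. Section \ref{witness} proves
the theorem and ends with remarks on explicit witnesses and on hyperbolic groups.

\begin{rmk}
Several ingredients have earlier sources. Our sequence is given by Sklinos's formula
\cite{SkNote,Sk}, evaluated on generics of $K$ instead of on a free basis. Surface relations and
Dehn twists were first applied to this problem in \cite{OT}. In
\cite[Proposition 3.3]{PiFork} Pillay already treats an unspecified imaginary, by translating
a generic element while keeping the imaginary fixed. That the elements carrying one strong
type to another form a coset of a stabilizer is folklore, recorded in \cite{Zi}. The counting
function in Lemma \ref{brooks} is that of Brooks \cite{Br}.
\end{rmk}

\section{Preliminaries}\label{prelim}

Fix a non-abelian free group $\F$, in the language of groups, and a monster model
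$G\succ\F$. Parameter sets are small subsets of $G^{eq}$, and ``definable'' allows
parameters. We write $[x,y]=xyx^{-1}y^{-1}$.

\subsection{Forking and stable groups}

We use the usual calculus of forking, as in \cite[Chapter 1]{PiBook}. In particular, an
element of $\acl(Ab)$ that is independent from $b$ over $A$ lies in $\acl(A)$. Also, a type over
$B=\acl(B)$ has a unique global non-forking extension, which is fixed by $\Aut(G/B)$.

The group $G$ acts on global $1$-types by left translation. The following holds in every
stable group; see \cite[Chapters 1 and 5]{Po} or \cite[Section 1.6]{PiBook}.

\begin{fact}\label{stable}
\
\begin{enumerate}
\item[(i)] (Baldwin--Saxl) The intersection of a family of uniformly definable subgroups
is the intersection of finitely many of them.
\item[(ii)] If a global $1$-type $p$ does not fork over $B=\acl(B)$, then
$\Stab(p)=\{h\in G: hp=p\}$ is an intersection of $B$-definable subgroups.
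\item[(iii)] Let $K$ be an intersection of $\emptyset$-definable subgroups. Suppose $K$ is
\emph{connected}: no definable subgroup meets $K$ in a proper subgroup of finite index.
Then exactly one global type of elements of $K$ is invariant under left translation by $K$.
This \emph{generic type} is also invariant under right translation by $K$, under inversion
and under $\Aut(G)$. It is the unique non-forking global extension of its restriction to
$\emptyset$.
\end{enumerate}
\end{fact}

For $K$ as in (iii), call a tuple $(c_1,\dots,c_k)$ \emph{generic over $A$} if each $c_j$
realizes the generic type restricted to $Ac_1\dots c_{j-1}$. We shall use the following
consequences of (iii) and the symmetry of forking freely.
\begin{itemize}
\item Tuples of the same length that are generic over $A$ have the same type over $A$. They are
independent from $A$ over $\emptyset$, and generic over $\acl(A)$. Such a tuple is generic over
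$B\supseteq A$ exactly when it is independent from $B$ over $A$.
\item A tuple stays generic over $A$ if we permute its entries, invert an entry, or multiply
an entry on either side by a word in the other entries.
\item Every $k\in K$ is a product of two elements, each generic over $A$: write
$k=(kx)x^{-1}$ with $x$ generic over $Ak$.
\end{itemize}

\subsection{The free group}

Centralizers of non-trivial elements of $\F$ are infinite cyclic and malnormal. This gives:
\begin{itemize}
\item[(F1)] two commuting non-trivial elements have a common non-trivial power;
\item[(F2)] a non-trivial element has infinite order, is not conjugate to its inverse, has
infinitely many conjugates, and fails to commute with one of them.
\end{itemize}
Property (F2) is expressed by first-order sentences, so it holds in $G$ too. The next
lemma is well known.

\begin{lemma}\label{brooks}
If $1\neq g\in\F$ and $n\geq 1$, then some power of $g$ is not a product of $n$ commutators.
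\end{lemma}

\begin{proof}
After conjugating, assume that $g$ is cyclically reduced, of length $\ell$. Let $\varphi(u)$ be the
number of occurrences of $g$ in the reduced word $u$, minus the number of occurrences of
$g^{-1}$, overlaps being allowed. Then $\varphi(u^{-1})=-\varphi(u)$. If there is no
cancellation in $uv$, then $|\varphi(uv)-\varphi(u)-\varphi(v)|\leq\ell$. In general we can write
$u=u's$, $v=s^{-1}v'$ and $uv=u'v'$ without cancellation, so the same quantity is at most $3\ell$.
Hence $|\varphi|\leq 12n\ell$ on products of $n$ commutators.

Every subword of $g^k$ of length $\ell$ is conjugate to $g$, so by (F2) it is not $g^{-1}$.
Thus $\varphi(g^k)\geq k$ for all $k\geq1$.
\end{proof}

\subsection{The subgroup \texorpdfstring{$K$}{K}}

Let $\mathcal N$ be the family of non-trivial $\emptyset$-definable subgroups of $G$, and from
now on let
\[K=\bigcap\mathcal N.\]
Inner automorphisms preserve $\emptyset$-definable sets, so all these subgroups are normal.

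\begin{lemma}\label{core}
\
\begin{enumerate}
\item[(i)] $\mathcal N$ is closed under finite intersections, and $K$ is infinite.
\item[(ii)] If a definable subgroup $H$ does not contain $K$, then
$\sigma_1(H)\cap\dots\cap\sigma_r(H)=1$ for some $\sigma_1,\dots,\sigma_r\in\Aut(G)$.
\item[(iii)] $K$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $M,N\in\mathcal N$, pick non-trivial $u\in M\cap\F$ and $v\in N\cap\F$. Then
$[u,v]\in M\cap N$, and if $[u,v]=1$ then $u,v$ have a common non-trivial power. Either way
$M\cap N\neq 1$. By compactness $K\neq1$, so $K$ is infinite by (F2).

(ii) By Fact \ref{stable}(i), the intersection of all $\sigma(H)$ with $\sigma\in\Aut(G)$ is a finite
intersection. Being definable and invariant, it is $\emptyset$-definable. It does not contain
$K$, so it is trivial.

(iii) If $H\cap K$ were a proper subgroup of finite index in $K$, then by (ii) the trivial group
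would have finite index in $K$.
\end{proof}

From here on, ``generic'' always refers to $K$. Generic elements are non-trivial, since
$K\neq 1$. A \emph{word} is a group word without coefficients.

\begin{lemma}\label{word}
\
\begin{enumerate}
\item[(i)] If $(x,y)$ is generic, then $[x,y]\neq 1$.
\item[(ii)] Let $\bar c$ be generic over $B$, and let $w$ be a word with $w(\bar c)\neq 1$. Then every
$B$-definable subgroup containing $w(\bar c)$ contains $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $x$ commutes with every element generic over $x$, and so with all of $K$. But $K$
contains the conjugates of $x$, contradicting (F2).

(ii) Suppose such a subgroup $H$ does not contain $K$, and take $\sigma_1,\dots,\sigma_r$ from Lemma
\ref{core}(ii). Let $\bar b$ be a tuple of the same length as $\bar c$, generic over
$\sigma_1(B)\cup\dots\cup\sigma_r(B)$. Each $\sigma_j^{-1}(\bar b)$ is generic over $B$, so has the
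type of $\bar c$ over $B$. Therefore $1\neq w(\bar b)\in\sigma_j(H)$ for every $j$, a
contradiction.
\end{proof}

\section{Witnessing ampleness}\label{witness}

Fix $n\geq 1$ and any parameter set $P$, possibly empty. Take a tuple
$(x_0,x_1,y_1,\dots,x_n,y_n)$ generic over $P$, and put
\[a_0=x_0,\qquad a_i=a_{i-1}[x_i,y_i]\quad(1\leq i\leq n).\]
We check the four conditions of Definition \ref{ample} in order.

\begin{prop}\label{P1}
$a_0$ forks with $a_n$ over $P$.
\end{prop}

\begin{proof}
Both elements are generic over $P$. If they were independent over $P$, then $(a_0,a_n)$ would be
generic, and so would $a_0^{-1}a_n=[x_1,y_1]\cdots[x_n,y_n]$. Every generic element would then be a
product of $n$ commutators, and every element of $K$ a product of $2n$ commutators. By
compactness and Lemma \ref{core}(i), the same would hold for every element of some $N\in\mathcal N$.
Since $\F\prec G$, this contradicts Lemma \ref{brooks} applied to a non-trivial element of
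$N\cap\F$.
\end{proof}

\begin{prop}\label{P2}
For $1\leq i<n$, the tuple $a_{i+1},\dots,a_n$ is independent from $a_0,\dots,a_{i-1}$ over $Pa_i$.
\end{prop}

\begin{proof}
The tuple $(x_{i+1},y_{i+1},\dots,x_n,y_n)$ is generic over $Pa_0\dots a_i$, so it is independent
from $a_0,\dots,a_{i-1}$ over $Pa_i$. The elements $a_{i+1},\dots,a_n$ are words in this tuple and
$a_i$.
\end{proof}

The other two conditions rest on the following lemma.

\begin{lemma}\label{key}
Let $(x,\bar c)$ be generic over $A$, and let $g=w(\bar c)\neq 1$ for a word $w$. Then
\[\acl(A,x)\cap\acl(A,gx)=\acl(A)=\acl(A,x)\cap\acl(A,xg).\]
\end{lemma}

\begin{proof}
The second equality is the first one for $x^{-1}$ and $g^{-1}$. For the first, take
$e\in\acl(A,x)\cap\acl(A,gx)$ and put $B=\acl(Ae)$. Let $p$ and $q$ be the global non-forking
extensions of $\tp(x/B)$ and $\tp(gx/B)$.

Both $(x,\bar c)$ and $(gx,\bar c)$ are generic over $A$. So $\bar c$ is generic over $\acl(A,x)$ and
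over $\acl(A,gx)$, and each of these sets contains $B$. Hence $\bar c$ is generic over $B$, and
each of $x$ and $gx$ is independent from $g$ over $B$. It follows that $p$ extends $\tp(x/Bg)$, so
$gp$ is a non-forking extension of $\tp(gx/Bg)$, which in turn does not fork over $B$. Thus
\[gp=q.\]

Now take $\bar c'$ of the same length as $\bar c$ and generic over $B\bar c$, and put $g'=w(\bar c')$.
An automorphism over $B$ sending $\bar c$ to $\bar c'$ fixes $p$ and $q$, so $g'p=q$ as well.
Therefore
\[g^{-1}g'\in\Stab(p).\]
Moreover $g\neq g'$. Indeed, $g$ and $g'$ are independent over $\emptyset$, so equality would give
$g\in\acl(\emptyset)$, whereas $g$ has infinitely many conjugates by (F2).

So $\Stab(p)$ contains a non-trivial value of a word on the tuple $(\bar c,\bar c')$, which is generic
over $B$. By Fact \ref{stable}(ii) and Lemma \ref{word}(ii), $K\subseteq\Stab(p)$. As $x\in K$,
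Fact \ref{stable}(iii) shows that $p$ is the generic type. Hence $x$ is independent from $e$ over
$A$. Since $e\in\acl(A,x)$, we get $e\in\acl(A)$.
\end{proof}

\begin{prop}\label{P3}
$\acl(Pa_0)\cap\acl(Pa_1)=\acl(P)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{key} with $x=x_0$ and $g=[x_1,y_1]$, which is non-trivial by Lemma \ref{word}(i).
\end{proof}

For the last condition we use two automorphisms that fix a product of two commutators. They
come from Dehn twists of a genus two surface with one boundary component, but we only need their formulas.

\begin{prop}\label{P4}
Let $1\leq i<n$ and $A=P\cup\{a_0,\dots,a_{i-1}\}$. Then
$\acl(Aa_i)\cap\acl(Aa_{i+1})=\acl(A)$.
\end{prop}

\begin{proof}
Write $(x,y,z,t)$ for $(x_i,y_i,x_{i+1},y_{i+1})$, which is generic over $A$, and put
$d=[x,y][z,t]$. Take $e\in\acl(Aa_i)\cap\acl(Aa_{i+1})$. Since $a_i=a_{i-1}[x,y]$ and
$a_{i+1}=a_{i-1}d$, we have
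\[e\in\acl(A,x,y)\cap\acl(A,d).\]
In particular, every automorphism over $Ad$ has a positive power that fixes $e$.

\smallskip\noindent\emph{Removing $y$.} Put $c=yx^{-1}y^{-1}ztz^{-1}$, so that
\[d=xct^{-1},\qquad t=z^{-1}(yxy^{-1})cz.\]
The element $c$ is obtained by multiplying $t$ on both sides by words in $x,y,z$. So $(x,y,z,c)$ is
generic over $A$, and hence so is $(x,cy,cz,c)$. Choose $\tau\in\Aut(G/A)$ with
\[\tau:(x,y,z,c)\longmapsto(x,cy,cz,c).\]
Then
\[\tau(t)=(z^{-1}c^{-1})(c\,yxy^{-1}c^{-1})\,c\,(cz)=t,\]
so $\tau$ fixes $d$. Take $m\geq 1$ with $\tau^m(e)=e$. Applying $\tau^m$ to $e\in\acl(A,x,y)$ gives
$e\in\acl(A,x,c^my)$. The pair $(y,c)$ is generic over $Ax$ and $c^m\neq1$, so Lemma \ref{key},
over $Ax$, yields $e\in\acl(A,x)$.

\smallskip\noindent\emph{Removing $x$.} Choose $\sigma\in\Aut(G/A)$ with
\[\sigma:(x,y,z,t)\longmapsto(xy,y,z,t).\]
As $[xy,y]=[x,y]$, it fixes $d$. Take $k\geq 1$ with $\sigma^k(e)=e$. Then
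$e\in\acl(A,x)\cap\acl(A,xy^k)$, which is $\acl(A)$ by Lemma \ref{key}.
\end{proof}

Propositions \ref{P1}, \ref{P2}, \ref{P3} and \ref{P4} are the four required conditions, and
$P$ may be taken empty. We have proved:

\begin{thm}\label{main}
For every $n\geq 1$ the theory $T_{fg}$ is $n$-ample. This is witnessed by single elements, and
no parameters have to be named.
\end{thm}

The remarks that follow play no part in the proof.

\begin{rmk}\label{primitive}
The proof did not require us to know what $K$ is. In fact $K=G$, because every proper definable
subgroup of $\F$ is cyclic \cite{KM,PPST}, while a non-trivial normal subgroup is non-abelian by
(F2). This is a deep result, proved in \cite{PPST} by means of \cite{SelIm}, and we introduced $K$ in order
to avoid it. If one grants it, our witnesses become explicit. The basis of
$\F_\omega=\langle e_1,e_2,\dots\rangle\prec G$ is a Morley sequence in the generic type of $G$
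\cite[Corollary 2.7]{PiFork}. So we may take $P=\{e_1,e_2\}$, or $P=\emptyset$, and
\[a_i=e_3[e_4,e_5]\cdots[e_{2i+2},e_{2i+3}].\]
This is the sequence of primitive elements used in \cite{Sk}.
\end{rmk}

\begin{rmk}
Granting $K=G$ again, the shorter sequence $b_i=e_1e_2^2\cdots e_{i+1}^2$, for $0\leq i\leq n$, is also a
witness over $\emptyset$. Condition (1) holds because $b_0^{-1}b_n$ is a product of $n$ squares and the generic
element $e_1$ is not. Conditions (2) and (3) are proved as before. For (4) a single automorphism is
enough. If $(x,y)$ is generic over $A$ and $c=xy$, then $(x,c)\mapsto(xc,c)$ fixes
$x^2y^2=xcx^{-1}c$. So any element of $\acl(A,x)\cap\acl(A,x^2y^2)$ lies in $\acl(A,xc^m)$ for some
$m\geq1$, and hence in $\acl(A)$.
\end{rmk}

\begin{rmk}
The proof of Theorem \ref{main} used only that $\F$ is a non-trivial stable group satisfying (F1), (F2) and
Lemma \ref{brooks}. A non-cyclic torsion-free hyperbolic group is stable \cite{SelStab}, and
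satisfies (F1) and (F2) for the same reason as $\F$. It also satisfies Lemma \ref{brooks}: in a
hyperbolic group, an element has positive (possibly infinite) stable commutator length unless one of its positive powers is
conjugate to its own inverse \cite[Theorem A]{CF}. The same proof therefore shows that these groups are
$n$-ample for all $n$, which is the general theorem of \cite{OT}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Br} Brooks R. Some remarks on bounded cohomology. In: Riemann Surfaces and Related
Topics. Ann of Math Stud 97. Princeton University Press, 1981, pp.~53--63.

\bibitem{CF} Calegari D, Fujiwara K. Stable commutator length in word-hyperbolic groups. Groups
Geom Dyn 2010; 4: 59--90.

\bibitem{Ev} Evans D. Ample dividing. J Symbolic Logic 2003; 68: 1385--1402.

\bibitem{Hr} Hrushovski E. A new strongly minimal set. Ann Pure Appl Logic 1993; 62: 147--166.

\bibitem{HP} Hrushovski E, Pillay A. Weakly normal groups. In: Logic Colloquium '85.
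North-Holland, 1987, pp.~233--244.

\bibitem{KM} Kharlampovich O, Myasnikov A. Definable sets in a hyperbolic group. Internat J
Algebra Comput 2013; 23: 91--110.

\bibitem{OT} Ould Houcine A, Tent K. Ampleness in the free group. Preprint, arXiv:1205.0929.

\bibitem{PPST} Perin C, Pillay A, Sklinos R, Tent K. On groups and fields interpretable in
torsion-free hyperbolic groups. M\"unster J Math 2014; 7: 609--621.

\bibitem{PiBook} Pillay A. Geometric Stability Theory. Oxford University Press, 1996.

\bibitem{PiAmp} Pillay A. A note on CM-triviality and the geometry of forking. J Symbolic Logic
2000; 65: 474--480.

\bibitem{PiFork} Pillay A. Forking in the free group. J Inst Math Jussieu 2008; 7: 375--389.

\bibitem{Po} Poizat B. Stable Groups. American Mathematical Society, 2001.

\bibitem{SelStab} Sela Z. Diophantine geometry over groups VIII: Stability. Ann of Math 2013;
177: 787--868.

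\bibitem{SelIm} Sela Z. Diophantine geometry over groups IX: Envelopes and imaginaries. Preprint.

\bibitem{SkNote} Sklinos R. A note on ampleness in the theory of non abelian free groups.
Preprint, arXiv:1205.4662.

\bibitem{Sk} Sklinos R. On ampleness and pseudo-Anosov homeomorphisms in the free group. Turkish
J Math 2015; 39: 63--80. arXiv:1409.8599.

\bibitem{Zi} Ziegler M. A note on generic types. Preprint, arXiv:math/0608433.

\end{thebibliography}
\end{document}
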